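\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3.5cm,right=3.5cm,top=3.25cm,bottom=3.25cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\End}{\underline{\mathrm{End}}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\HCII}{\mathcal{HC}^{\mathrm{II}}}
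\newcommand{\HHII}{\mathrm{HH}^{\mathrm{II}}}
\newcommand{\PerfII}{\mathrm{Perf}^{\mathrm{II}}}
\newcommand{\DII}{\mathrm{D}^{\mathrm{II}}_{\mathrm{dg}}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\cone}{cone}

\title[Hochschild cohomology of the second kind via a bar resolution]
{Hochschild cohomology of the second kind:\\ a direct proof of Morita invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guan, Holstein, Lazarev and Rasmussen showed that the Hochschild complex of the
second kind of a curved algebra is quasi-isomorphic, as a dg algebra, to the
ordinary Hochschild complex of its twisted derived dg category, and to that of
the subcategory of perfect objects. We give a short self-contained proof.

The argument consists of one bar resolution, built from finitely generated
twisted modules, and one filtration of Hochschild cochains. It needs no derived
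Morita theory, and the quasi-isomorphisms are explicit homomorphisms of dg
algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hochschild cohomology of a differential graded (dg) algebra can be recovered
from its modules: the algebra, its perfect modules and its cofibrant modules all
have quasi-isomorphic Hochschild complexes \cite{Keller,LV,Toen}. A curved
algebra $A$ has no derived category in the usual sense, but it does have the
twisted derived category of Guan and Lazarev \cite{GL}. Here weak equivalences
are detected by the dg category $\Tw(A)$ of finitely generated twisted modules.
We write $\DII(A)$ for the dg category of cofibrant modules and $\PerfII(A)$ for
its subcategory of perfect ones. For suitable $A$ the latter consists of matrix
factorizations, complexes of coherent sheaves or $\infty$-local systems, see
\cite[Section 5]{GHLR}.

One would like to compute the Hochschild complexes $\HC$ of these categories in
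terms of $A$. Polishchuk and Positselski \cite{PP} obtained results of this type
under additional hypotheses, using compactly supported cochains. Guan, Holstein,
Lazarev and Rasmussen \cite{GHLR} introduced a different invariant $\HCII(A)$.
It is the derived endomorphism algebra of the bimodule $A$, where weak
equivalences of bimodules are detected by tensor products of a left and a right
finitely generated twisted module. Their main result \cite[Theorem 4.7]{GHLR}
says that for every curved algebra $A$ there are quasi-isomorphisms of dg algebras
\[
\HCII(A)\simeq\HC(\PerfII(A))\simeq\HC(\DII(A)).
\]
We prove it in the following form, over an arbitrary field.

\begin{introthm}{\ref{T:main}}
Let $A$ be a curved algebra and let $\C$ be a full dg subcategory of $\DII(A)$
containing $\Tw(A)$. Restriction of cochains and the cap product give
quasi-isomorphisms of dg algebras
\[
\HC(\C)\longrightarrow\HC(\Tw(A))\longrightarrow\HCII(A).
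\]
In particular, $\HC(\DII(A))\to\HC(\PerfII(A))\to\HCII(A)$ are
quasi-isomorphisms of dg algebras.
\end{introthm}

The proof runs as follows. In Section \ref{S:bar} we resolve a module $X$ by the
bar construction $P(X)$ on strings of maps $X\leftarrow T_0\leftarrow\dots
\leftarrow T_n$ with $T_i\in\Tw(A)$. The same formula resolves the bimodule $A$,
and the complex of bimodule maps $P(A)\to A$ is \emph{isomorphic} to
$\HC(\Tw(A))$. This accounts for the second map. For the first, we filter
cochains on $\C$ by the position of the last object $X$ that lies outside
$\Tw(A)$. Each graded piece of the kernel of restriction is then a product of
complexes of maps out of the cone of $P(X)\to X$. This cone is contractible
because $X$ is cofibrant.

The proof in \cite{GHLR} has three inputs. The first is an equivalence between
curved bimodules and dg modules over $\Tw(A^\op)\otimes\Tw(A)$, along which the
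projective model structure is transported. The second is Morita invariance of
ordinary Hochschild cohomology, and the third is To\"en's theorem
\cite[Corollary 8.2]{Toen} on the Hochschild cohomology of a module category.
One can also obtain the equivalence from \cite[Section 1.5]{PP} and replace the
other two inputs by a theorem of Lowen and Van den Bergh
\cite[Theorem 4.4.1]{LV}. That theorem is the analogue, for modules over a dg
category, of our statement about restriction, and it rests on Keller's
comparison of Hochschild complexes along a bimodule \cite{Keller}. We use none
of these results. We never leave the categories of curved $A$-modules and
bimodules, and $\PerfII(A)$ and $\DII(A)$ are handled by the same argument.

The techniques themselves are familiar. The use of $\Tw(A)$ as an intermediary,
and the duality formula \eqref{E:dual} that makes this possible, come from
\cite{GHLR}. Bar complexes relative to a subcategory appear for instance in
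\cite[Section 5]{GHW}. The action of twisted convolution algebras on bar
resolutions is classical; see \cite{Negron} for a treatment close to ours.
Filtering words by the position of a distinguished letter is an old device,
known from the normalization theorem and from Wodzicki's work on excision
\cite{Wodzicki}. What we add is the observation that such a filtration reduces
the whole comparison to the contractibility of the cones above.

\section{Background}

\subsection{Notation and conventions}
Let $k$ be any field. Gradings are by $\Z$ or by $\Z/2$, differentials have
degree $1$, commutators are graded, and $\otimes$ means $\otimes_k$. Modules
belong to a fixed universe. Hochschild complexes of categories of modules are
formed in a larger one. We will use the following standard lemma twice.

\begin{lem}\label{L:filt}
Let $C$ be a complex whose underlying graded space is a product
$\prod_{p\ge0}C_p$. Suppose that each $F^p=\prod_{q\ge p}C_q$ is a subcomplex
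and that each $F^p/F^{p+1}$ is acyclic. Then $C$ is acyclic.
\end{lem}

\begin{proof}
Given a cocycle $z$, choose inductively $y_p\in F^p$ with
$z-d(y_0+\dots+y_p)\in F^{p+1}$. Then $y=\sum_py_p$ exists in $C$, and
$z-dy\in\bigcap_pF^p=0$.
\end{proof}

\subsection{Curved modules and twisted complexes}
Throughout, $A=(A,d,h)$ is a curved algebra: $d$ is a derivation of the graded
algebra $A$, and $h\in A^2$ satisfies $dh=0$ and $d^2=[h,-]$. A right module, left
module or bimodule over $A$ is a graded one with a derivation $d$ for which
$d^2m$ equals $-mh$, $hm$ or $hm-mh$ respectively. Thus $A$ is a bimodule. By
\emph{module} we mean right module. Modules and bimodules form dg categories
with shifts and cones. We denote their morphism complexes by $\Hom_A$ and
$\Hom_{A,A}$; the differential is $f\mapsto d\circ f-(-1)^{|f|}f\circ d$.

A \emph{finitely generated twisted module} is a module whose underlying graded
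module is free of finite rank. We let $\Tw(A)$ be the full dg subcategory on a
set of such modules that meets every isomorphism class. For $S\in\Tw(A)$ the
dual $S^\vee=\Hom_A(S,A)$ is a finitely generated twisted left module. Every
such left module is isomorphic to some $S^\vee$, as one sees by dualizing twice.

For $S,T\in\Tw(A)$ and a bimodule $M$ there is a natural isomorphism of complexes
\begin{equation}\label{E:dual}
\Hom_A(T,S\otimes_AM)\cong\Hom_{A,A}(S^\vee\otimes T,M),
\end{equation}
which sends $f$ to $g\otimes x\mapsto(-1)^{|f||g|}(g\otimes\id_M)(f(x))$. Indeed,
this map is built from evaluations, so it commutes with the differentials. To
see that it is bijective we may forget the differentials and assume that $S$ and
$T$ are free of rank one. Both sides are then the same shift of $M$.

\subsection{Model structures of the second kind}
The \emph{test objects} among modules are the $T\in\Tw(A)$. The test objects
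among bimodules are the $S^\vee\otimes T$ with $S,T\in\Tw(A)$. In either
category, an object $N$ is \emph{weakly trivial} if $\Hom(G,N)$ is acyclic for
all test objects $G$. A closed map of degree $0$ is a \emph{weak equivalence} if
its cone is weakly trivial, and a \emph{fibration} if it is surjective. An
object is \emph{cofibrant} if closed degree $0$ maps out of it lift along all
surjective weak equivalences. A \emph{cofibrant replacement} of $M$ is a weak
equivalence from a cofibrant object to $M$.

These are the classes of the model structures in \cite[Theorem 4.6]{GL} and
\cite[Theorem 3.16]{GHLR}. We need only the definitions just given, and not the
fact that the model category axioms hold.

\begin{lem}\label{L:cof}
The following hold both for modules and for bimodules.
\begin{enumerate}
\item If $X$ is cofibrant, then $\Hom(X,N)$ is acyclic for all weakly trivial
$N$. Hence $\Hom(X,-)$ takes weak equivalences to quasi-isomorphisms.
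\item Conversely, if $X$ is free as a graded (bi)module and $\Hom(X,N)$ is
acyclic for all weakly trivial $N$, then $X$ is cofibrant.
\item A weak equivalence between cofibrant objects has a contractible cone.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The projection $\cone(\id_N)[-1]\to N$ is a surjective weak equivalence. So
any closed degree $0$ map $X\to N$ factors through a contractible object and is
a coboundary. The same applies to the shifts of $N$.

(2) If $q$ is a surjective weak equivalence, then $\Hom(X,q)$ is a surjective
quasi-isomorphism. It is therefore surjective on cocycles.

(3) The cone $K$ is weakly trivial, so $\Hom(K,K)$ is acyclic by (1), applied to
the source and the target. Hence $\id_K$ is a coboundary.
\end{proof}

Let $\DII(A)$ be the dg category of cofibrant modules. Let $\PerfII(A)$ be the
full subcategory of those that are, up to homotopy, summands of objects of
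$\Tw(A)$. Test objects are cofibrant by Lemma \ref{L:cof}(2), so
\begin{equation}\label{E:incl}
\Tw(A)\subset\PerfII(A)\subset\DII(A).
\end{equation}

\subsection{Bar construction and Hochschild cochains}
We fix signs for the usual Hochschild complex of a dg category $\C$. A
\emph{word} of length $n\ge0$ from $X_n$ to $X_0$ is a tensor
$w=[f_1|\dots|f_n]$ of homogeneous morphisms
\[
X_0\xleftarrow{\,f_1\,}X_1\xleftarrow{\,f_2\,}\cdots\xleftarrow{\,f_n\,}X_n .
\]
There is one empty word at each object. Put $e_i=\sum_{j\le i}(|f_j|-1)$ and
$|w|=e_n$. The words from $X$ to $Y$ span a complex $\B(X,Y)$ with differential
\[
bw=-\sum_{i=1}^n(-1)^{e_{i-1}}[f_1|\dots|df_i|\dots|f_n]
-\sum_{i=1}^{n-1}(-1)^{e_i}[f_1|\dots|f_if_{i+1}|\dots|f_n].
\]
Deconcatenation $w\mapsto\sum_{w=w'w''}w'\otimes w''$, with empty factors
allowed, is a coassociative chain map. Hence
$\prod_{X,Y}\Hom_k(\B(X,Y),\C(X,Y))$ is a dg algebra, with
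\[
(\phi\psi)(w)=\sum_{w=w'w''}(-1)^{|\psi||w'|}\phi(w')\psi(w''),
\qquad
\partial\phi=d\circ\phi-(-1)^{|\phi|}\phi\circ b .
\]
Define $\tau$ by $\tau[f]=f$, and $\tau(w)=0$ for words of length $\neq1$. It has
degree $1$ and satisfies the Maurer--Cartan equation $\partial\tau+\tau^2=0$.
The \emph{Hochschild complex} $\HC(\C)$ is the above algebra with the twisted
differential $\delta=\partial+[\tau,-]$. Explicitly,
\begin{equation}\label{E:delta}
\begin{split}
(\delta\phi)(w)={}&d(\phi(w))-(-1)^{|\phi|}\phi(bw)
+(-1)^{|\phi|e_1}f_1\,\phi[f_2|\dots|f_n]\\
&-(-1)^{|\phi|+e_{n-1}}\phi[f_1|\dots|f_{n-1}]\,f_n ,
\end{split}
\end{equation}
where the last two terms are absent if $n=0$. Restriction to a full subcategory
is a surjective homomorphism of dg algebras.

\section{The bar resolution by twisted modules}\label{S:bar}

\subsection{Construction}
Let $X$ be either a module or the bimodule $A$. With $\B$ denoting the bar
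construction of $\Tw(A)$, put
\[
P(X)=\bigoplus_{S,T\in\Tw(A)}\Hom_A(S,X)\otimes\B(T,S)\otimes T,
\]
and let $d_0$ be the tensor product of the three given derivations. The algebra
$A$ acts on the right through $T$. If $X=A$ it also acts on the left through
$S^\vee$. Thus $(P(X),d_0)$ is a module, respectively a bimodule.

A cochain $\phi\in\HC(\Tw(A))$ defines two endomorphisms of this (bi)module, the
cap products
\begin{align*}
L_\phi(g\otimes w\otimes x)&=\sum_{w=w'w''}(-1)^{|\phi||g|}\,
g\phi(w')\otimes w''\otimes x,\\
R_\phi(g\otimes w\otimes x)&=\sum_{w=w'w''}(-1)^{|\phi|(|g|+|w'|)}\,
g\otimes w'\otimes\phi(w'')(x).
\end{align*}
Coassociativity of deconcatenation gives
\[
R_\phi R_\psi=R_{\phi\psi},\qquad
L_\phi L_\psi=(-1)^{|\phi||\psi|}L_{\psi\phi},\qquad
[L_\phi,R_\psi]=0.
\]
Since deconcatenation, composition and evaluation commute with the derivations,
we also have $[d_0,L_\phi]=L_{\partial\phi}$ and $[d_0,R_\phi]=R_{\partial\phi}$.
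So $D=d_0-L_\tau+R_\tau$ satisfies
\begin{equation}\label{E:D}
D^2=d_0^2-L_{\partial\tau+\tau^2}+R_{\partial\tau+\tau^2}=d_0^2,
\qquad [D,R_\phi]=R_{\delta\phi}.
\end{equation}
From now on $P(X)$ carries the derivation $D$. By the first identity it is still
a module, respectively a bimodule.

Define $\epsilon\colon P(X)\to X$ by $\epsilon(g\otimes w\otimes x)=g(x)$ if $w$
is empty, and by $0$ on longer words. This map is closed, because
$\epsilon d_0=d\epsilon$ and $\epsilon L_\tau=\epsilon R_\tau$.

For a module $X$, let $K(X)=X\oplus P(X)[1]$ be the cone of $\epsilon$. Write the
suspension of $g\otimes w\otimes x$ as $[g]w\otimes x$, and attach the empty word
to the elements of $X$. Then $K(X)$ is spanned by the tensors $v\otimes x$, where
$v$ is a word
\[
X=T_0\leftarrow T_1\leftarrow\dots\leftarrow T_m,
\qquad m\ge0,\quad T_1,\dots,T_m\in\Tw(A),
\]
and $x\in T_m$. In this notation the derivation of the cone is
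\begin{equation}\label{E:cone}
d_K(v\otimes x)=bv\otimes x+(-1)^{|v|}v\otimes dx+(-1)^{|v'|}v'\otimes f(x),
\end{equation}
where $v=v'[f]$, and the last term is absent if $v$ is empty.

\subsection{Cofibrant replacements}

\begin{prop}\label{P:res}
For every module $X$ the map $\epsilon\colon P(X)\to X$ is a cofibrant
replacement of modules. The map $\epsilon\colon P(A)\to A$ is a cofibrant
replacement of bimodules.
\end{prop}

\begin{proof}
Let $X$ be a module and $T\in\Tw(A)$. As $T$ is finitely generated, the complex
$\Hom_A(T,K(X))$ is spanned by the tensors $v\otimes g$ with $v$ as above and
$g\in\Hom_A(T,T_m)$. Put $\sigma(v\otimes g)=(-1)^{|v|}v[g]\otimes\id_T$. By
\eqref{E:cone},
\begin{align*}
d_K\sigma(v\otimes g)&=v\otimes g+
\bigl((-1)^{|v|}(bv)[g]-v[dg]-v'[fg]\bigr)\otimes\id_T,\\
\sigma d_K(v\otimes g)&=\phantom{v\otimes g}-
\bigl((-1)^{|v|}(bv)[g]-v[dg]-v'[fg]\bigr)\otimes\id_T,
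\end{align*}
where $v'[fg]$ is omitted if $v$ is empty. So $\sigma$ is a contraction, and
$P(X)\to X$ is a weak equivalence.

For $S,S'\in\Tw(A)$ we have $S\otimes_A\Hom_A(S',A)\cong\Hom_A(S',S)$. Hence
$S\otimes_A-$ takes $P(A)\to A$ to the weak equivalence $P(S)\to S$. By
\eqref{E:dual}, $P(A)\to A$ is a weak equivalence of bimodules.

It remains to check cofibrancy, which we do for both cases at once. As a graded
(bi)module $P(X)$ is free. Let $N$ be weakly trivial, and let
$F^p\subset\Hom(P(X),N)$ consist of the maps that vanish on words of length less
than $p$. The operators $L_\tau$, $R_\tau$ and the second sum in $b$ shorten
words, and the rest of $D$ preserves their length. So $F^p$ is a subcomplex, and
$F^p/F^{p+1}$ is a product of complexes $\Hom_k(V,\Hom(G,N))$, where $V$ is a
complex of vector spaces and $G$ is a test object. (We have $G=T$ for modules
and $G=S^\vee\otimes T$ for bimodules.) These complexes are acyclic since $k$ is
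a field. Lemma \ref{L:filt} shows that $\Hom(P(X),N)$ is acyclic, and Lemma
\ref{L:cof}(2) finishes the proof.
\end{proof}

\begin{cor}\label{C:contr}
If $X$ is a cofibrant module, then $K(X)$ is contractible.
\end{cor}

\begin{proof}
Combine Proposition \ref{P:res} with Lemma \ref{L:cof}(3).
\end{proof}

\section{Hochschild cohomology of the second kind}

\subsection{An explicit complex}

\begin{defn}[{\cite[Definition 4.2]{GHLR}}]
The dg algebra $\HCII(A)$ is the derived endomorphism algebra of the bimodule
$A$, that is, $\End_{A,A}(Q)$ for a cofibrant replacement $Q\to A$ of bimodules.
Its cohomology $\HHII(A)$ is the \emph{Hochschild cohomology of the second kind}
of $A$.
\end{defn}

As with any derived endomorphism algebra, different choices of $Q$ are homotopy
equivalent and give quasi-isomorphic dg algebras. Proposition \ref{P:res} allows
us to take $Q=P(A)$, and we do so.

\begin{prop}\label{P:tw}
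The map $R\colon\HC(\Tw(A))\to\HCII(A)$, $\phi\mapsto R_\phi$, is a
quasi-isomorphism of dg algebras.
\end{prop}

\begin{proof}
The map $R$ is unital and multiplicative, and it is a chain map by \eqref{E:D}.
Consider the composite
\[
\HC(\Tw(A))\xrightarrow{\ R\ }\End_{A,A}(P(A))
\xrightarrow{\ \epsilon_*\ }\Hom_{A,A}(P(A),A).
\]
It sends $\phi$ to the map
$g\otimes w\otimes x\mapsto(-1)^{|\phi||g|}g(\phi(w)(x))$, so it is bijective by
\eqref{E:dual} with $M=A$. The map $\epsilon_*$ is a quasi-isomorphism by
Proposition \ref{P:res} and Lemma \ref{L:cof}(1). Therefore so is $R$.
\end{proof}

\begin{rem}
In \cite{GHLR} the dg algebra $\HC(\C)$ is described as the derived endomorphism
algebra of the diagonal $\C$-bimodule. It is classical that the cochain algebra
used here is a model for it. The formula for $R_\phi$ defines an action of
cochains on the two-sided bar resolution of $\C$, and the proof just given
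applies unchanged.
\end{rem}

\subsection{Morita invariance}

\begin{thm}\label{T:main}
Let $A$ be a curved algebra and let $\C$ be a full dg subcategory of $\DII(A)$
containing $\Tw(A)$. Restriction of cochains and the cap product give
quasi-isomorphisms of dg algebras
\[
\HC(\C)\longrightarrow\HC(\Tw(A))\xrightarrow{\ R\ }\HCII(A).
\]
In particular, $\HC(\DII(A))\to\HC(\PerfII(A))\to\HCII(A)$ are
quasi-isomorphisms of dg algebras.
\end{thm}

\begin{proof}
The second map was treated in Proposition \ref{P:tw}. The first is surjective,
so we must show that its kernel is acyclic.

Define the \emph{depth} of a word $X_0\leftarrow\dots\leftarrow X_n$ in $\C$ to
be the largest $p$ with $X_p\notin\Tw(A)$, or $-1$ if there is no such $p$. For
$p\ge0$ let $F^p\subset\HC(\C)$ consist of the cochains that vanish on words of
depth less than $p$. Then $F^0$ is the kernel of restriction. As a graded space
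it is the product, over $p\ge0$, of the spaces of cochains on words of depth $p$.

Each term of \eqref{E:delta} evaluates $\phi$ on a word whose objects are those
of $w$, with at most one $X_i$ omitted. If $w$ has depth $p$, then omitting $X_i$
lowers the depth for $i\le p$ and preserves it for $i>p$. So every $F^p$ is a
subcomplex, and the differential of $F^p/F^{p+1}$ is obtained from
\eqref{E:delta} by discarding the terms that omit one of $X_0,\dots,X_p$.

Write a word of depth $p$ as $uv$, where $u=[f_1|\dots|f_p]$ and
$v=[f_{p+1}|\dots|f_n]$. For fixed $X_0,\dots,X_p$ the words $u$ span the complex
\[
U=\C(X_1,X_0)[1]\otimes\dots\otimes\C(X_p,X_{p-1})[1],
\]
whose differential $d_U$ is the first sum in $b$. (For $p=0$ we have $U=k$.) The
words $v$ are exactly those occurring in $K(X_p)$. Writing $v=v'[f_n]$, we find
that in $F^p/F^{p+1}$
\begin{align*}
(\delta\phi)(uv)=d(\phi(uv))-(-1)^{|\phi|}\Bigl(&\phi\bigl((d_Uu)v\bigr)
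+(-1)^{|u|}\phi\bigl(u(bv)\bigr)\\
&+(-1)^{|u|+|v'|}\phi(uv')f_n\Bigr),
\end{align*}
where the last term is absent if $v$ is empty. Moreover, for $x\in X_n$,
\[
d(\phi(uv))(x)=d\bigl(\phi(uv)(x)\bigr)-(-1)^{|\phi|+|u|+|v|}\phi(uv)(dx).
\]
Comparing with \eqref{E:cone}, we see that sending $\phi$ to the map
$u\otimes v\otimes x\mapsto\phi(uv)(x)$ is an isomorphism of complexes
\[
F^p/F^{p+1}\cong
\prod_{\substack{X_0,\dots,X_p\in\C\\ X_p\notin\Tw(A)}}
\Hom_A\bigl(U\otimes K(X_p),X_0\bigr).
\]
Each $K(X_p)$ is contractible by Corollary \ref{C:contr}. Hence $F^p/F^{p+1}$ is
acyclic, and so is $F^0$ by Lemma \ref{L:filt}.

By \eqref{E:incl} this applies to $\C=\PerfII(A)$ and to $\C=\DII(A)$. The
restriction from $\DII(A)$ to $\Tw(A)$ factors through the restriction to
$\PerfII(A)$, so the last assertion follows by two-out-of-three.
\end{proof}

As in \cite{GHLR}, the theorem equips $\HHII(A)$ with higher structure.

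\begin{cor}
The isomorphism $H(\HC(\C))\cong\HHII(A)$ of Theorem \ref{T:main} makes
$\HHII(A)$ a Gerstenhaber algebra, and this structure does not depend on $\C$.
\end{cor}

\begin{proof}
The Hochschild complex of a dg category is a $B_\infty$-algebra, and restriction
to a full subcategory is a $B_\infty$-morphism \cite[Section 2.4]{LV}. So every
$\C$ induces the same structure as $\Tw(A)$.
\end{proof}

\end{document}
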